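\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\II}{I\!I}
\newcommand{\IIo}{I\!I^{\circ}{}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
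\newcommand{\ra}{\rangle}

\title[Higher Willmore energies in curved backgrounds]{Higher Willmore energies from tractor coupled GJMS operators in curved backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen and Gover obtained a higher Willmore energy for submanifolds of conformally flat manifolds by coupling the critical GJMS operator of the submanifold to the tractor connection of the background. We remove the flatness hypothesis, in every even dimension $m$ and every codimension. The operator acquires curvature corrections, and the energy then depends on exactly $m-1$ transverse derivatives of the background metric. We prove that this is optimal: no conformally invariant energy of Willmore-type depends on fewer, and all those attaining the bound have the same top order term, up to normalisation. For $m\geq4$ it follows that the corrections cannot be omitted. We also show that, for $m\geq 4$, no such energy has every totally geodesic submanifold as a critical point.
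\end{abstract}

\maketitle

\section{Introduction}

For a closed surface $\Sigma$ in Euclidean space, with mean curvature vector $H$, the Willmore energy
\[
\int_\Sigma |H|^2\,dv
\]
is invariant under M\"obius transformations, and its gradient begins with the linear term $\Delta H$ \cite{W}. For submanifolds of even dimension $m$ one asks for a conformally invariant curvature integral whose gradient begins with a non-zero multiple of $\Delta^{m/2}H$. Following \cite{AG}, such an integral is said to be of \emph{Willmore-type}.

Examples were found by Guven \cite{Gu} and Vyatkin \cite{V} for four dimensional hypersurfaces. In all even dimensions they arise as anomalies, in the singular Yamabe problem for hypersurfaces \cite{GW-LN,Gr} and in the asymptotics of minimal submanifolds of Poincar\'e--Einstein spaces in general codimension \cite{GWi,GR,Z}. These holographic energies are defined in any background.

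A more direct approach is to apply an invariant operator to a normal tractor. Gover and Waldron \cite{GW} did this for hypersurfaces in any background, using extrinsic Laplacian powers; see also \cite{BGW,Mar}. Allen and Gover \cite[Theorem 1.1]{AG} treated all codimensions using the \emph{intrinsic} critical GJMS operator $P_m$ of $\Sigma$ \cite{GJMS}. If the background $M$ is conformally flat then its tractor connection is flat, so $P_m$ can be coupled to it. Writing $P_m^\nabla$ for the result and $N^A_B$ for the normal tractor projector, they show that the \emph{GJMS energy}
\begin{equation}\label{AG-energy}
\int_\Sigma N^A_B\,P_m^\nabla N^B_A\,dv
\end{equation}
is conformally invariant and of Willmore-type. They point out that flatness is needed for their construction, because the critical GJMS operator has no invariant coupling to a general connection.

In this paper we extend the operator $P_m^\nabla$ and the energy \eqref{AG-energy} to all backgrounds, and we determine how much of the background curvature any such extension must involve. By an \emph{energy} we mean the integral of a natural scalar of the scale invariant weight (Section \ref{natural}). Adapting a term from \cite{BGW-forms}, we say that an energy has \emph{transverse order} at most $j$ if its value on an embedded $\Sigma$ depends only on the $j$-jet of the background metric along $\Sigma$. Our results are the three theorems below.

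\begin{thm}\label{main}
Let $\Sigma^m\to(M^n,\cc)$ be an immersed submanifold of even dimension $m<n$ in an arbitrary Riemannian conformal manifold, and let $\cV$ be a tensor power of the tractor bundle of $M$. There is a natural, formally self-adjoint, conformally invariant differential operator
\[
\cP_m=\Delta^{m/2}+\text{lower order terms}\ :\ \Gamma(\cV|_\Sigma)\longrightarrow\Gamma(\cV|_\Sigma[-m])
\]
which equals $P_m^\nabla$ wherever $M$ is conformally flat. For closed $\Sigma$,
\begin{equation}\label{energy}
\tE:=\int_\Sigma N^A_B\,\cP_mN^B_A\,dv
\end{equation}
is a conformally invariant energy of Willmore-type. Its gradient has leading term $-4\Delta^{m/2}H$, and its transverse order is $m-1$.
\end{thm}

\noindent
The operator $P_m$ is a power of the Laplacian on the Fefferman--Graham ambient space of $\Sigma$. To couple it to a connection one needs to extend that connection to this space. A general connection has no canonical extension of high enough order, but the tractor connection of $M$ does have one. Indeed the immersion extends canonically, to finite order, to a harmonic map from the ambient space of $\Sigma$ to that of $M$, and we pull back the Levi-Civita connection by this map. The outcome is the finite formula \eqref{P-formula}.

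The construction is modelled on the extrinsic ambient space of Case, Graham and Kuo \cite{CGK}, which was developed further in \cite{CKLTY}. Those works use a minimal immersion and its induced metric, and so produce extrinsic operators even when $M$ is flat. We keep the intrinsic ambient metric, which is why we recover $P_m^\nabla$. Formal harmonic maps have been used for related purposes by B\'erard \cite{Be} and Matsumoto \cite{Ma}.

One would like to have a correction which is built from the tractor connection along $\Sigma$, or at least from a bounded number of transverse derivatives of the curvature. The next theorem shows that there is none, by this or any other method.

\begin{thm}\label{sharp}
Let $m\geq4$ be even and $n>m$. Let $E$ be a conformally invariant energy for $m$-submanifolds of Riemannian $n$-manifolds, whose gradient has leading term $\lambda\Delta^{m/2}H$ with $\lambda\neq0$.
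\begin{enumerate}
\item[(i)] The transverse order of $E$ is at least $m-1$.
\item[(ii)] If it equals $m-1$, then for every symmetric $2$-tensor $\gamma$ whose $(m-2)$-jet vanishes along $\Sigma$,
\begin{equation}\label{top}
E(\Sigma,g+\gamma)-E(\Sigma,g)=-\frac{\lambda\kappa}{2}\int_\Sigma\IIo^{ija}\,\nabla_a\Delta_g^{m/2-1}\gamma_{ij}\,dv,
\qquad
\kappa:=\prod_{j=1}^{m/2-1}\frac{2j}{n-2j}.
\end{equation}
\end{enumerate}
\end{thm}

\noindent
Here $\IIo$ is the trace-free second fundamental form and $\Delta_g$ is the Laplacian of $M$. The intrinsic geometry of $\Sigma$, the projector $N^A_B$ and the pull-back of the tractor connection depend only on the $2$-jet of $g$ along $\Sigma$. So for $m\geq4$ no energy of Willmore-type made from these ingredients is conformally invariant in general backgrounds. In particular \eqref{AG-energy} is not, however the derivatives in $P_m^\nabla$ are ordered.

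In a conformally flat background umbilic submanifolds are critical for the GJMS energy \cite{AG}. The same threshold decides whether this persists.

\begin{thm}\label{umbilic}
Let $m\geq4$ be even and $n>m$.
\begin{enumerate}
\item[(i)] Let $\cW$ be a conformally invariant natural conormal field of weight $-m$ with leading term $\lambda\Delta^{m/2}H$, $\lambda\neq0$, for example the gradient of a conformally invariant energy of Willmore-type. Then there is a metric on $\R^n$, with the same $(m-2)$-jet as the Euclidean metric along $\R^m$, for which $\cW$ does not vanish identically on the totally geodesic submanifold $\R^m$.
\item[(ii)] An umbilic submanifold is critical for $\tE$ if the background metric has, along it, the $(m-1)$-jet of a conformally flat metric. Totally geodesic submanifolds of Einstein manifolds are also critical for $\tE$.
\end{enumerate}
\end{thm}

\noindent
For hypersurfaces, Blitz \cite{Bl} has given a sharp condition for the vanishing of one particular field $\cW$, the singular Yamabe obstruction. Theorems \ref{sharp} and \ref{umbilic}(i) concern all energies and all such fields, in every codimension. Their proofs use the action of the M\"obius algebra on jets of metrics along a plane. We split this representation by means of the Casimir operator, an idea taken from \v{C}ap and Sou\v{c}ek \cite{CS}.

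For $m=4$ we compute $\tE$ explicitly in Section \ref{four}. It follows that, in any background,
\begin{equation}\label{Q-curved}
\mathcal{E}+4\int_\Sigma\IIo^{ija}\big(C_{jai}-W_{biaj}H^b\big)\,dv
\end{equation}
is conformally invariant and of Willmore-type. Here $\mathcal{E}$ is the $Q$-operator energy of \cite[Theorem 1.2]{AG}, and $C$ and $W$ are the Cotton and Weyl tensors of $M$. Thus the flatness hypothesis is removed from that theorem too. In this dimension the conformally invariant energies have been classified \cite{CHO,CGKTW}, so \eqref{Q-curved} is a combination of known invariants.

Section \ref{prelim} fixes notation, Section \ref{construction} constructs $\cP_m$ and $\tE$, and Section \ref{order} treats the transverse order and completes the proofs.

\section{Notation and preliminaries}\label{prelim}

\subsection{Conventions for submanifolds}
Throughout, $\iota:\Sigma^m\to(M^n,g)$ is an immersion, $h=\iota^*g$, and
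\[
m=2\ell,\qquad d=n-m\geq1 .
\]
We call $M$ the \emph{background}, and keep the word \emph{ambient} for the Fefferman--Graham space. Indices $a,b,c,\dots$ refer to $M$ and $i,j,k,\dots$ to $\Sigma$. The curvature is defined by $[\nabla_a,\nabla_b]v^c=R_{ab}{}^c{}_dv^d$. We write $W$ and $P$ for the Weyl and Schouten tensors of $g$, and $C_{abc}=2\nabla_{[a}P_{b]c}$. The Schouten tensor of $h$ is $p_{ij}$, with trace $\jmath$.

The second fundamental form is $\II(u,v)=(\nabla_uv)^\perp$, and $H=\frac1m h^{ij}\II_{ij}$, $\IIo=\II-hH$. The induced connection on tangent and normal tensors is $D$. The Laplacian $\Delta$ on $\Sigma$ is the trace of the second covariant derivative, coupled to the connection on whichever bundle it acts. Conformal densities are trivialised by $g$, and $dv$ is the measure of $h$.

\subsection{Energies and their gradients}\label{natural}
A \emph{natural} tensor on $\Sigma$ is a universal linear combination of contractions of tangential and normal projections of the tensors $\nabla^jR$ and $D^j\II$. By a theorem of Graham and Kuo \cite{GK}, this includes every isometry invariant tensor which in adapted coordinates is a universal polynomial in the inverse metrics and the derivatives of $g$. Give $\nabla^jR$ degree $j+2$ and $D^j\II$ degree $j+1$. An \emph{energy} is a functional $E(\Sigma,g)=\int_\Sigma I\,dv$ on closed submanifolds, where $I$ is a natural scalar of degree $m$. This is the degree for which $E$ is unchanged by constant rescalings of $g$.

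Varying the immersion and integrating by parts shows that the gradient of $E$ is a natural conormal field $\cW$ of degree $m+1$. If $E$ is conformally invariant then so is $\cW$, with weight $-m$. By the Codazzi equation and commutation of derivatives, every natural conormal field of degree $m+1$ has the form
\[
\cW=\lambda\,\Delta^\ell H+(\text{terms which contain $R$ or are nonlinear in }\II)
\]
for a constant $\lambda$. The terms in brackets involve fewer than $m$ derivatives of $\II$. We call $\lambda$ the \emph{leading coefficient}, and write $\lambda(E)$ when $\cW$ is the gradient of $E$. So $E$ is of Willmore-type when $\lambda(E)\neq0$.

The leading coefficient can be read off in Euclidean space. Let $\Sigma_0=\{y=0\}$ in $\R^m_x\times\R^d_y$, with the Euclidean metric $\delta$. For the graph $y=\epsilon f(x)$ we have $H=\frac{\epsilon}{m}\Delta f+O(\epsilon^2)$, and hence
\begin{equation}\label{graph}
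\cW=\frac{\epsilon\lambda}{m}\Delta^{\ell+1}f+O(\epsilon^2),\qquad
E=\frac{\epsilon^2\lambda(E)}{2m}\int_{\R^m}f\cdot\Delta^{\ell+1}f+O(\epsilon^3).
\end{equation}
Here and below, compactly supported deformations of $(\Sigma_0,\delta)$ are regarded as closed submanifolds by replacing $\R^m$ with a large flat torus.

\subsection{Tractor calculus along a submanifold}
We follow \cite{CGS,AG}. The tractor bundle $\cT$ of $(M,\cc)$ has a conformally invariant metric $\la\cdot,\cdot\ra$ and a metric connection $\nabla$. A choice of $g\in\cc$ gives splitting tractors $X,Z_a,Y$, whose only non-zero products are $\la X,Y\ra=1$ and $\la Z_a,Z_b\ra=g_{ab}$. They satisfy
\begin{equation}\label{tractor}
\nabla_aX=Z_a,\qquad \nabla_aZ_b=-P_{ab}X-g_{ab}Y,\qquad \nabla_aY=P_a{}^bZ_b .
\end{equation}
The normal tractor bundle of $\Sigma$ is spanned by the tractors $N_a=Z_a+H_aX$, with $a$ a normal index. It is conformally invariant, and so is the orthogonal projector $N$ onto it. The tractor second fundamental form is $\LL_i=N\circ\nabla_i\circ(1-N)$, and \eqref{tractor} gives
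\begin{equation}\label{L}
\LL_iX=0,\qquad \la\LL_iZ_j,N_a\ra=\IIo_{ija}.
\end{equation}
If $\check\nabla$ denotes the part of $\nabla$ which preserves the image and the kernel of $N$, then
\begin{equation}\label{gauss}
\nabla_i=\check\nabla_i+\LL_i-\LL_i^*,\qquad \nabla_iN=-\LL_i-\LL_i^* .
\end{equation}

\subsection{The ambient metric}\label{ambient}
Given $g\in\cc$, the ambient metric is defined on a neighbourhood $\tilde M$ of $\{\rho=0\}$ in $\R_+\times M\times\R$, invariant under the dilations $t\mapsto st$, and has the form
\begin{equation}\label{normal}
\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_\rho=g+2\rho P+\cdots .
\end{equation}
The point $(t,x,0)$ is identified with the metric $t^2g_x$, so that $\cG=\{\rho=0\}$ is the bundle of metrics in $\cc$. We use the following facts from \cite[Chapters 2, 3 and 7]{FG}.
\begin{enumerate}
\item[(A1)] The coefficients of $\rho^j$ in $g_\rho$ with $j<n/2$ are determined by the formal equation $\operatorname{Ric}(\tilde g)=0$, and are natural tensors of $g$. If $P=\nu g$ with $\nu$ constant, one may take $g_\rho=(1+\nu\rho)^2g$.
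\item[(A2)] The ambient metric constructed from any other metric in $\cc$ can be put in the form \eqref{normal} relative to $g$, with the same coefficients for $j<n/2$, by a diffeomorphism which commutes with dilations and is the identity on $\cG$.
\end{enumerate}
We write $(\tilde\Sigma,\tilde h)$, $h_\rho$ and $\cG_\Sigma$ for the corresponding objects of $(\Sigma,h)$. Since $\ell<n/2$, the canonically determined data include
\begin{equation}\label{data}
g_\rho\ \bmod\rho^{\ell+1}\qquad\text{and}\qquad h_\rho\ \bmod\rho^{\ell}.
\end{equation}

The field $T=t\pa_t$ satisfies $\tn T=\mathrm{id}$. Hence the curvature $\tilde R$ vanishes when $T$ is inserted in any slot. The frame $e_0=\pa_t$, $e_a=t^{-1}\pa_a$, $e_\infty=t^{-1}\pa_\rho$ is parallel along $T$. With a prime for $\pa_\rho$, and $\Gamma$ the Christoffel symbols of $g_\rho$, one has
\begin{equation}\label{frame}
\begin{gathered}
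\tn_ae_0=e_a,\qquad
\tn_ae_b=-\tfrac12(g_\rho')_{ab}\,e_0+\Gamma^c_{ab}e_c-(g_\rho-\rho g_\rho')_{ab}\,e_\infty,\\
\tn_ae_\infty=\tn_\rho e_a=\tfrac12g_\rho^{bc}(g'_\rho)_{ab}\,e_c,\qquad
\tn_\rho e_0=e_\infty,\qquad \tn_\rho e_\infty=0 .
\end{gathered}
\end{equation}
At $\rho=0$ this is \eqref{tractor}, with $(X,Z_a,Y)=(e_0,e_a,e_\infty)$. Thus tractors are vector fields along $\cG$ which are parallel along $T$, and this identification is compatible with (A2) \cite{CG}. From \eqref{frame} one also finds, at $\rho=0$,
\begin{equation}\label{curv}
\la\tilde R(\pa_a,\pa_b)Z_d,Z_c\ra=W_{abcd},\qquad
\la\tilde R(\pa_\rho,\pa_a)Z_b,Z_c\ra=C_{bca}.
\end{equation}

On $\tilde\Sigma$ put $v=dv_{h_\rho}/dv_h$ and $\zeta=v'/v$. For $u=u(x,\rho)$, the Laplacian of $\tilde h$ is given by $\tilde\Delta(t^wu)=t^{w-2}L_wu$, where
\begin{equation}\label{Lw}
L_w=-2\rho\,\pa_\rho^2+(2w+m-2-2\rho\zeta)\,\pa_\rho+\Delta_\rho+w\zeta
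\end{equation}
and $\Delta_\rho$ is the Laplacian of $h_\rho$. Directly from \eqref{Lw},
\begin{align}
L_w(\rho u)&=\rho L_{w-2}u+(2w+m-2)u,\label{comm}\\
L_w(\rho^ju)&=j(2w+m-2j)\rho^{j-1}u+O(\rho^j).\label{indicial}
\end{align}

\section{Higher Willmore energies in curved backgrounds}\label{construction}

When $m=2$ the coupled Laplacian is conformally invariant for every connection. We take $\cP_2=\Delta$, and then $\tE=-2\int_\Sigma|\IIo|^2dv$ by \eqref{L} and \eqref{gauss}. Theorem \ref{main} is classical in this case, so from now on $m\geq4$.

\subsection{Extending the tractor connection}
Call a map $\Phi:\tilde\Sigma\to\tilde M$ \emph{admissible} if it commutes with dilations and $\Phi(t,x,0)=(t,\iota(x),0)$. The second condition says that $t^2h_x$ is sent to $t^2g_{\iota(x)}$, so it does not depend on the choice of $g\in\cc$. Let $\tau(\Phi)=\operatorname{tr}_{\tilde h}\tn d\Phi$ be the tension field.

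\begin{lem}\label{harmonic}
There is an admissible map $\Phi$ with $\tau(\Phi)=O(\rho^{\ell-1})$. It is unique modulo $\rho^\ell$, and to this order it depends only on the data \eqref{data}. One may take $\Phi=\Phi_{\ell-1}$, where
\begin{equation}\label{recursion}
\Phi_0(t,x,\rho)=(t,\iota(x),0),\qquad
\Phi_j=\exp_{\Phi_{j-1}}\Big(-\frac{t^2\rho\,\tau(\Phi_{j-1})}{j(m+2-2j)}\Big).
\end{equation}
\end{lem}

\begin{proof}
Use local coordinates on $\tilde M$ and $\tilde\Sigma$ as in \eqref{normal}, labelled by $A,B,C$ and $I,J$ respectively. Then
\[
\tau(\Phi)^A=\tilde\Delta\Phi^A+\tilde h^{IJ}\,\tilde\Gamma^A_{BC}(\Phi)\,\pa_I\Phi^B\pa_J\Phi^C .
\]
The component $\Phi^A$ is homogeneous in $t$ of degree $w_A$, where $w_A=1$ for the $t$-component and $w_A=0$ for the others. Replace $\Phi^A$ by $\Phi^A+\rho^j\xi^A$, with $j\geq1$ and $\xi^A$ of the same homogeneity, and work modulo $\rho^j$. By \eqref{indicial} the first term changes by $j(2w_A+m-2j)t^{-2}\rho^{j-1}\xi^A$. In the second term, only a $\rho$-derivative falling on $\rho^j$ can contribute. We have $\tilde h^{\rho\rho}=O(\rho)$, $\tilde h^{\rho i}=0$, $\tilde h^{t\rho}=t^{-1}$, and $\pa_t\Phi=\pa_t$ at $\rho=0$. So this term changes by $2jt^{-1}\rho^{j-1}\tilde\Gamma^A_{tB}\xi^B$. Finally $\tn T=\mathrm{id}$ gives $t\tilde\Gamma^A_{tB}=(1-w_A)\delta^A_B$. The total change in $\tau(\Phi)$ is therefore
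\[
j(m+2-2j)\,t^{-2}\rho^{j-1}\xi+O(\rho^j).
\]
The coefficient is non-zero for $1\leq j\leq\ell-1$. By induction on $j$ this proves uniqueness, and also that $\tau(\Phi_j)=O(\rho^j)$. The maps $\Phi_j$ are admissible because dilations are homotheties. Modulo $\rho^{\ell-1}$ the equation involves $g_\rho$ and $h_\rho$ only modulo $\rho^\ell$.
\end{proof}

Fix such a $\Phi$. For $\cV=\cT^{\otimes r}$ let $\tilde\cV=\Phi^*(T\tilde M)^{\otimes r}$, with the pulled back metric and connection. Identify each fibre of $\tilde\cV$ with a fibre of $\cV|_\Sigma$, by parallel transport along the $t$-lines and $\rho$-lines to $\{t=1,\rho=0\}$. The curvature of $\tilde\cV$ is annihilated by $\pa_t$, since $\Phi_*T=T$. So in this trivialisation the covariant derivatives in $t$ and $\rho$ are $\pa_t$ and $\pa_\rho$, while those along $\Sigma$ are given by a family $\nabla^\rho$ of metric connections on $\cV|_\Sigma$ which is independent of $t$. This family satisfies
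\begin{equation}\label{family}
\nabla^0=\nabla,\qquad \pa_\rho\nabla^\rho_i=\tilde R(\pa_\rho\Phi,\pa_i\Phi).
\end{equation}

Modulo $\rho^\ell$, the family $\nabla^\rho$ is determined by the data \eqref{data}. Indeed these data determine both $\Phi$ and the connection matrices \eqref{frame} modulo $\rho^\ell$. Hence they determine the $dx$-components of the pulled back connection form modulo $\rho^\ell$, and its $d\rho$-component modulo $\rho^{\ell-1}$. The latter determines the parallel transport along the $\rho$-lines modulo $\rho^\ell$.

\subsection{The coupled GJMS operator}
From now on $\tilde\Delta$ is coupled to the connection on $\tilde\cV$. The formulae \eqref{Lw}--\eqref{indicial} remain true, with $\Delta_\rho$ the Laplacian of $h_\rho$ coupled to $\nabla^\rho$. Extend a section $u$ of $\cV|_\Sigma$ to a section $\tilde u$ of $\tilde\cV$ with $\tn_T\tilde u=0$, and define
\begin{equation}\label{P-def}
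\cP_mu:=(\tilde\Delta^\ell\tilde u)\big|_{\cG_\Sigma}.
\end{equation}
This is homogeneous of degree $-m$, so it is a section of $\cV|_\Sigma[-m]$.

\begin{prop}\label{invariance}
The operator $\cP_m$ is well defined, natural and conformally invariant. It is given by
\begin{equation}\label{P-formula}
\cP_mu=\big(L_{2-m}\cdots L_{-4}L_{-2}\,\Delta_\rho u\big)\big|_{\rho=0},
\end{equation}
its leading term is $\Delta^\ell$, and it equals $P^\nabla_m$ wherever $M$ is conformally flat.
\end{prop}

\begin{proof}
In the trivialisation above, $\tilde u$ is a family $u(\rho)$, and \eqref{P-def} is the value at $\rho=0$ of $L_{2-m}\cdots L_{-2}L_0u(\rho)$. Two extensions differ by some $\rho u_1(\rho)$. Moving $\rho$ to the left with \eqref{comm}, as in \cite{GJMS}, gives
\[
L_{2-m}\cdots L_0(\rho u_1)\big|_{\rho=0}=\sum_{j=0}^{\ell-1}(m-2-4j)\;L_{2-m}\cdots L_{-2}u_1\big|_{\rho=0}=0 .
\]
So the extension does not matter, and the constant extension gives \eqref{P-formula}. The leading term is evident from this formula.

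There are $\ell-1$ operators $L_w$ in \eqref{P-formula}, and each lowers the order of vanishing at $\rho=0$ by at most one. So the formula involves $\Delta_\rho$ only modulo $\rho^\ell$, and $\zeta$ only modulo $\rho^{\ell-1}$. It therefore depends only on the data \eqref{data}. On the other hand, the condition on $\Phi$ and the definition \eqref{P-def} make no reference to the coordinates $(t,x,\rho)$. Applying (A2) to both $M$ and $\Sigma$ now gives conformal invariance. In adapted coordinates every step is polynomial in $g^{-1}$, $h^{-1}$ and the derivatives of $g$, so $\cP_m$ is natural.

Where $M$ is conformally flat we may locally choose $g$ flat and $g_\rho=g$. Then $\tilde R=0$, so $\nabla^\rho=\nabla$ by \eqref{family}. In a local parallel frame, \eqref{P-def} is then the definition of $P_m$ applied to each component of $u$. This is the operator $P_m^\nabla$ of \cite{AG}.
\end{proof}

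By \eqref{indicial} with $w=0$, each $u$ has an extension $u(\rho)$, unique modulo $\rho^\ell$, such that $L_0u(\rho)=O(\rho^{\ell-1})$. We call it the \emph{harmonic extension}. The next identity is a coupled version of the usual expression of the critical GJMS operator through a Dirichlet integral \cite{FG-Q}. We write $[\rho^j]$ for the coefficient of $\rho^j$.

\begin{prop}\label{dirichlet}
Let $\Sigma$ be closed, let $u_1,u_2$ be extended harmonically, and put $\beta=(-2)^{\ell-1}((\ell-1)!)^2$. Then
\begin{equation}\label{D-form}
\int_\Sigma\la u_1,\cP_mu_2\ra\,dv
=\beta\,[\rho^{\ell-1}]\int_\Sigma\Big(2\rho\la u_1',u_2'\ra-h_\rho^{ij}\la\nabla^\rho_iu_1,\nabla^\rho_ju_2\ra\Big)dv_{h_\rho}.
\end{equation}
In particular $\cP_m$ is formally self-adjoint.
\end{prop}

\begin{proof}
Write $L_0u_2=\rho^{\ell-1}s$. By \eqref{indicial},
\[
L_{-2j}(\rho^{\ell-j}s)=-2j(\ell-j)\rho^{\ell-j-1}s+O(\rho^{\ell-j}).
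\]
Taking $j=1,\dots,\ell-1$ in turn gives $\cP_mu_2=\beta s|_{\rho=0}$. So the left side of \eqref{D-form} is $\beta[\rho^{\ell-1}]\int\la u_1,L_0u_2\ra dv_{h_\rho}$. With $F=v\la u_1,u_2'\ra$, formula \eqref{Lw} gives
\[
v\la u_1,L_0u_2\ra=-2\big(\rho F'-(\ell-1)F\big)+2\rho v\la u_1',u_2'\ra+v\la u_1,\Delta_\rho u_2\ra .
\]
The first term has no $\rho^{\ell-1}$ coefficient. Integrating the last term by parts gives \eqref{D-form}. The same argument applies to compactly supported sections on any $\Sigma$.
\end{proof}

\subsection{The GJMS energy is of Willmore-type}
By Proposition \ref{invariance} and \cite{GK}, $\la N,\cP_mN\ra$ is a natural scalar which is conformally invariant of weight $-m$. So \eqref{energy} is a conformally invariant energy, and it reduces to \eqref{AG-energy} in conformally flat backgrounds. That it is of Willmore-type could now be deduced from \cite{AG}, but we shall need the exact leading coefficient.

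\begin{prop}\label{leading}
We have $\lambda(\tE)=-4$.
\end{prop}

\begin{proof}
Work in $\R^m_x\times\R^d_y$, with $a$ labelling the coordinates $y^a$. By \eqref{tractor} the tractors $U_a=Z_a+y_aY$ are parallel, and hence so is $N_0=\sum_aU_a\otimes U_a$. Since $\cP_m$ is self-adjoint and annihilates $N_0$, we have $\tE=\int\la N-N_0,\cP_m(N-N_0)\ra dv$. Along the graph $y=\epsilon f(x)$ an orthonormal frame of normal tractors is
\[
U_a-\epsilon S(f_a)+O(\epsilon^2),\qquad S(f):=fY+(\pa_if)Z_i-\tfrac1m(\Delta f)X .
\]
On $\Sigma_0$ we have $\cP_m=\Delta^\ell$. Therefore
\[
\tE=2\epsilon^2\sum_a\int_{\R^m}\la S(f_a),\Delta^\ell S(f_a)\ra+O(\epsilon^3).
\]
For functions $f_1,f_2,f_3$ on $\R^m$, \eqref{tractor} gives
\begin{multline*}
\Delta\big(f_1Y+(\pa_if_2)Z_i+f_3X\big)\\
=(\Delta f_1-2\Delta f_2-mf_3)Y+\pa_i(\Delta f_2+2f_3)Z_i+(\Delta f_3)X .
\end{multline*}
By induction on $j$,
\[
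\Delta^jS(f)=\Big(1-\frac{2j}{m}\Big)\Big((1-j)(\Delta^jf)Y+(\pa_i\Delta^jf)Z_i\Big)-\frac1m(\Delta^{j+1}f)X .
\]
For $j=\ell$ only the last term survives. So $\tE=-\frac2m\epsilon^2\int f\cdot\Delta^{\ell+1}f+O(\epsilon^3)$, and the result follows from \eqref{graph}.
\end{proof}

\begin{prop}\label{einstein}
Let $\Sigma$ be closed and totally geodesic in an Einstein manifold. Then $\tE=0$, and $\tE$ is stationary under all variations of the immersion and of the background metric.
\end{prop}

\begin{proof}
Take $g_\rho=(1+\nu\rho)^2g$ as in (A1). By \eqref{frame}, the immersed submanifold $\tilde S=\{(t,x,\rho):x\in\Sigma\}$ of $\tilde M$ is totally geodesic. Hence the recursion \eqref{recursion} stays in $\tilde S$. The projector onto the normal bundle of $\tilde S$ is parallel, and it restricts to $N$ on $\cG_\Sigma$ because $H=0$. So $\nabla^\rho N=0$, and the harmonic extension of $N$ is constant in $\rho$. Now \eqref{D-form} expresses $\tE$ as a quadratic form in $N'$ and $\nabla^\rho N$. These depend smoothly on the immersion and the metric, and vanish for the given ones.
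\end{proof}

\subsection{Comparing with the $Q$-operator energy}\label{four}
For $m=4$ the $Q$-operator energy of \cite{AG} is
\[
\mathcal{E}=\int_\Sigma\Big(\la\check\nabla^i\LL_i,\check\nabla^j\LL_j\ra-4p^{ij}\la\LL_i,\LL_j\ra+2\jmath\la\LL^i,\LL_i\ra\Big)dv .
\]
Put $K^\top_{jk}=\IIo_{ija}\IIo^i{}_k{}^a$ and $K^\perp_{ab}=\IIo_{ija}\IIo^{ij}{}_b$. The normalisation of the operator throughout is $\cP_4=\Delta^2+\cdots$.

\begin{prop}\label{dim4}
For $m=4$ and any background,
\[
\tE=2\mathcal{E}+4\int_\Sigma\big(|K^\top|^2+|K^\perp|^2\big)dv+8\int_\Sigma\IIo^{ija}\big(C_{jai}-W_{biaj}H^b\big)dv .
\]
Consequently \eqref{Q-curved} is conformally invariant and of Willmore-type.
\end{prop}

\begin{proof}
At $\rho=0$ we have $\tau(\Phi_0)=4t^{-2}(H-\pa_\rho)$ modulo $T$. So $\pa_\rho\Phi=\pa_\rho-H$ modulo $T$ there, by \eqref{recursion}. Put $B_i=\pa_\rho\nabla^\rho_i|_{\rho=0}$. By \eqref{family} and \eqref{curv},
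\[
B_iX=0,\qquad \la B_iZ_j,N_a\ra=C_{jai}-W_{biaj}H^b .
\]
At $\rho=0$ we also have $h'_\rho=2p$ and $\zeta=\jmath$, so \eqref{P-formula} becomes
\begin{align*}
\cP_4u&=(-2\pa_\rho+\Delta-2\jmath)\Delta_\rho u\big|_{\rho=0}\\
&=\Delta^2u+\nabla_i\big((4p^{ij}-2\jmath h^{ij})\nabla_ju\big)-2B^i\nabla_iu-2\nabla^i(B_iu).
\end{align*}
Since $B_i$ is skew, it follows that
\[
\tE=\int_\Sigma\Big(\la\Delta N,\Delta N\ra-(4p^{ij}-2\jmath h^{ij})\la\nabla_iN,\nabla_jN\ra+4\la[B^i,N],\nabla_iN\ra\Big)dv .
\]
By \eqref{gauss}, $\la\nabla_iN,\nabla_jN\ra=2\la\LL_i,\LL_j\ra$ and
\[
\Delta N=-\check\nabla^i(\LL_i+\LL_i^*)+2\LL_i^*\LL^i-2\LL^i\LL_i^* .
\]
The three terms of $\Delta N$ are mutually orthogonal. By \eqref{L}, their squares are $2\la\check\nabla^i\LL_i,\check\nabla^j\LL_j\ra$, $4|K^\top|^2$ and $4|K^\perp|^2$. Finally, as $B_i$ and $\LL_i$ both annihilate $X$,
\[
\la[B^i,N],\nabla_iN\ra=2\la NB^i(1-N),\LL_i\ra=2\,\IIo^{ija}\la B_iZ_j,N_a\ra .
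\]
This proves the formula. The integral of the quartic terms is conformally invariant and has leading coefficient zero, which gives the last statement.
\end{proof}

\section{The transverse order}\label{order}

We use the coordinates $(x^i,y^a)$ on $\R^n=\R^m\times\R^d$. For compactly supported tensor fields of a given type on $\R^n$, let $\cF^j$ be the space of those which are $O(|y|^j)$. If $E$ is an energy and $\gamma$ is a compactly supported symmetric $2$-tensor, write
\[
E(\Sigma_0,\delta+\epsilon\gamma)=\epsilon\,e_1(\gamma)+\epsilon^2e_2(\gamma,\gamma)+O(\epsilon^3),
\]
with $e_1$ linear and $e_2$ symmetric bilinear. If $E$ has transverse order at most $j$, then $e_1$ and $e_2$ descend to $\cF^0/\cF^{j+1}$.

\subsection{The terms of highest transverse order}

\begin{lem}\label{structure}
An energy $E$ has transverse order at most $m-1$ if and only if $e_1=0$. If this holds and $E$ is conformally invariant, there is a constant $\mu(E)$ such that
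\begin{equation}\label{mu}
E(\Sigma,g+\gamma)-E(\Sigma,g)=\mu(E)\int_\Sigma\IIo^{ija}\,\nabla_a\Delta_g^{\ell-1}\gamma_{ij}\,dv
\end{equation}
whenever the $(m-2)$-jet of $\gamma$ vanishes along $\Sigma$.
\end{lem}

\begin{proof}
Let $\gamma$ be as stated. Passing from $g$ to $g+\gamma$ does not change the tensors $D^j\II$, nor $\nabla^jR|_\Sigma$ for $j\leq m-4$. As the integrand has degree $m$, only the contractions of $\nabla^{m-2}R$ and of $\II\otimes\nabla^{m-3}R$ are affected. They change by contractions of $\nabla^m\gamma$ and of $\II\otimes\nabla^{m-1}\gamma$ respectively.

Along $\Sigma$, both $\nabla^m\gamma$ and $\nabla^{m-1}\gamma$ are symmetric in their derivative indices, and $\nabla^{m-1}\gamma$ vanishes unless all of these indices are normal. A contraction of $\nabla^m\gamma$ with a tangential derivative index is a divergence on $\Sigma$ plus contractions of $\II\otimes\nabla^{m-1}\gamma$. Writing $\nabla_\perp$ for normal derivatives, we obtain
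\begin{equation}\label{two-terms}
E(\Sigma,g+\gamma)-E(\Sigma,g)=\int_\Sigma\Big(\alpha_1(\nabla_\perp^m\gamma)+\alpha_2(\II\otimes\nabla_\perp^{m-1}\gamma)\Big)dv
\end{equation}
for universal linear combinations $\alpha_1,\alpha_2$ of complete contractions. So $E$ has transverse order at most $m-1$ if and only if $\alpha_1=0$. Now $e_1$ is the integral over $\R^m$ of a constant coefficient operator, homogeneous of order $m$, and the terms containing an $x$-derivative integrate to zero. Comparison with \eqref{two-terms} gives $e_1(\gamma)=\int\alpha_1(\pa_y^m\gamma)$ for all $\gamma$. This proves the first statement.

Suppose that $\alpha_1=0$ and $E$ is conformally invariant. Choose $\Upsilon$ vanishing on $\Sigma$ so that $\Sigma$ is minimal for $e^{2\Upsilon}g$. Multiplying $g$ and $\gamma$ by $e^{2\Upsilon}$ changes neither the left side of \eqref{two-terms}, nor $\IIo$, nor $\nabla_\perp^{m-1}\gamma$. So we may replace $\II$ by $\IIo$ in \eqref{two-terms}. The two tangential indices of $\IIo$ must then be contracted with those of $\gamma$, and the only such contraction is the one in \eqref{mu}.
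\end{proof}

\begin{prop}\label{mu-tE}
The energy $\tE$ has transverse order exactly $m-1$, and $\mu(\tE)=2\kappa$.
\end{prop}

\begin{proof}
Proposition \ref{einstein}, applied to a flat torus, gives $e_1=0$. So Lemma \ref{structure} applies, and it remains to compute $\mu(\tE)$ in one example. Let $\Sigma$ be a flat torus of unit volume, and on a neighbourhood of $\Sigma=\{y=0\}$ in $\Sigma\times\R^d$ take
\[
g=\delta+\epsilon\,q\,\phi,\qquad q=y^1+s\,(y^1)^{m-1}.
\]
Here $\phi=\phi_{ij}dx^idx^j$ is constant, trace-free and non-zero, and $s\in\R$. We calculate to first order in $\epsilon$.

The tensor $q\phi$ is trace-free and divergence-free. For such perturbations $\dot g_\rho$ of the flat metric, the ambient Ricci equation \cite[Chapter 3]{FG} linearises to $\rho\dot g_\rho''+(1-\frac n2)\dot g_\rho'=\frac12\Delta_\delta\dot g_\rho$. Thus $\dot g_\rho=\sum_{j\leq\ell}\rho^jq_j\phi$ to the order needed, where
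\[
q_0=q,\qquad j(n-2j)\,q_j=-\Delta_\delta q_{j-1}.
\]
Each $q_j$ is odd in $y^1$, and
\[
\theta:=\sum_j\rho^j\frac{\pa q_j}{\pa y^1}(0)=1+\frac{(-1)^{\ell-1}(m-1)!\,s}{(\ell-1)!\prod_{j=1}^{\ell-1}(n-2j)}\,\rho^{\ell-1}.
\]
The metric $h$ is flat, so $h_\rho=h$. To first order, the inclusion $(t,x,\rho)\mapsto(t,x,0,\rho)$ of $\tilde\Sigma$ in $\tilde M$ is isometric, and its second fundamental form is $-\frac\epsilon2\theta\,\phi\otimes\pa/\pa y^1$. This is trace-free, so we may take the inclusion for $\Phi$.

Let $\tilde N=\sum_ae_a\otimes e_a$, summed over the directions $y^a$, and let $\mathbf{n}$ be the frame vector in the direction $y^1$. Then $\tilde N$ extends $N$, and to first order \eqref{frame} gives
\[
\tn_\rho\tilde N=0,\qquad \tn_i\tilde N=\tfrac\epsilon2\,\theta\,\phi_{ij}\,(e_j\otimes\mathbf{n}+\mathbf{n}\otimes e_j).
\]
At $\epsilon=0$ we have $\tn_ie_j=-\delta_{ij}e_\infty$ and $\tn_i\mathbf{n}=0$. Since $\phi$ is trace-free, $L_0\tilde N=O(\epsilon^2)$. So $\tilde N$ is the harmonic extension of $N$ to first order, and \eqref{D-form} yields
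\[
\tE=-\tfrac12\beta\epsilon^2|\phi|^2\,[\rho^{\ell-1}]\theta^2+O(\epsilon^3)=-(m-1)!\,\kappa\,s\,\epsilon^2|\phi|^2+O(\epsilon^3).
\]
On the other hand $\IIo=-\frac\epsilon2\phi\otimes\pa/\pa y^1$. So by \eqref{mu}, with $\gamma=\epsilon s(y^1)^{m-1}\phi$, the values of $\tE$ at $s$ and at $0$ differ by $-\frac12\mu(\tE)(m-1)!\,s\,\epsilon^2|\phi|^2$. Hence $\mu(\tE)=2\kappa$. As $\kappa\neq0$, the transverse order is not less than $m-1$.
\end{proof}

\subsection{The M\"obius algebra and jets along a plane}
Let $\fg\cong\mathfrak{so}(m+1,1)$ be the Lie algebra of vector fields on $\R^n$ spanned by the translations and rotations of $\R^m$, the dilation $z\cdot\pa$, where $z=(x,y)$, and the fields
\[
K_b=2(b\cdot x)\,z\cdot\pa-|z|^2\,b\cdot\pa,\qquad b\in\R^m .
\]
Each $K\in\fg$ satisfies $\Lie_K\delta=2\omega_K\delta$ with $\omega_K=\omega_K(x)$. Moreover
\begin{equation}\label{K}
K=\bar K+\omega_K\,y^a\pa_a+O(|y|^2),
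\end{equation}
where $\bar K$ is a conformal Killing field of $\R^m$. On a covariant $r$-tensor $u$ of \emph{dimension} $\sigma$, we let $K$ act by
\[
K\cdot u=\Lie_Ku+(\sigma-r)\,\omega_Ku .
\]
Metric perturbations $\gamma$ are given dimension $0$. Vector fields, identified with $1$-forms, are given dimension $-1$, so that $K\cdot V=[K,V]$.

The same formula, with $\bar K$ in place of $K$, makes the compactly supported trace-free symmetric $r$-tensors of dimension $\sigma$ on $\R^m$ into a $\fg$-module $\cS(\sigma,r)$. We use two standard facts. Integration over $\R^m$ is an invariant pairing of $\cS(\sigma,r)$ with $\cS(m-\sigma,r)$. Also, the quadratic Casimir element $\cC$ of $\fg$, suitably normalised, acts on $\cS(\sigma,r)$ by the scalar
\[
\chi(\sigma,r)=\sigma(\sigma-m)+r(r+m-2).
\]

\begin{lem}\label{e2}
If $E$ is conformally invariant then $e_2$ is $\fg$-invariant.
\end{lem}

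\begin{proof}
Let $\psi$ be the flow of $K\in\fg$ for a short time, with $\psi^*\delta=e^{2u}\delta$, and put $\gamma^\psi=e^{-2u}\psi^*\gamma$. Let $\Upsilon$ have compact support and equal $u$ near the support of $\gamma^\psi$. By conformal invariance, and since $E(\Sigma_0,\delta)=0$,
\[
E(\Sigma_0,\delta+\gamma^\psi)=E\big(\Sigma_0,e^{2\Upsilon}(\delta+\gamma^\psi)\big)-E(\Sigma_0,e^{2\Upsilon}\delta).
\]
The two integrands on the right agree off the support of $\gamma^\psi$. Near that support they are the pull-backs by $\psi$ of the integrands for $\delta+\gamma$ and for $\delta$. So the right side equals $E(\Sigma_0,\delta+\gamma)$. Since $\gamma\mapsto\gamma^\psi$ is linear, $e_2$ is preserved by it. Now differentiate along the flow.
\end{proof}

The next lemma is the key step. It says that a trace-free second fundamental form can be extended equivariantly to an $(m-2)$-jet of a metric, and that for a graph this extension is pure gauge. A subscript $0$ denotes the trace-free part.

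\begin{lem}\label{split}
On symmetric $2$-tensors there is a $\fg$-equivariant map
\[
\Lambda:\cS(1,2)^d\longrightarrow\cF^0/\cF^{m-1}
\]
with the following properties.
\begin{enumerate}
\item[(a)] The Taylor coefficients in $y$ of $\Lambda\phi$ are given by differential operators applied to $\phi$.
\item[(b)] For each $f\in\cS(-1,0)^d$ there is a compactly supported vector field $V$ with $V|_{y=0}=f^a\pa_a$, such that $\gamma_f:=(\Lie_V\delta)_0$ satisfies
\[
\gamma_f\equiv\Lambda\cD f\mod\cF^{m-1},\qquad \cD f:=-2(\pa_i\pa_jf)_0 .
\]
Moreover $\cD:\cS(-1,0)^d\to\cS(1,2)^d$ is equivariant.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{K}, $\fg$ preserves each $\cF^j$. On $\cF^j/\cF^{j+1}$ it acts on each $y^a$ and each $dy^a$ by multiplication by $\omega_K$, and on tangential tensors through $\bar K$. So for fields of dimension $\sigma$ this quotient is a direct sum of modules $\cS(\sigma+j,r)$. Here $r\leq2$ for symmetric $2$-tensors, and $r\leq1$ for vector fields.

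Consider first symmetric $2$-tensors modulo $\cF^{m-1}$. For $r=0,1,2$, the eigenvalues $\chi(j,r)$ are
\[
0,\ m-1,\ 2m\quad(j=0);\qquad 1-m,\ 0,\ m+1\quad(j=1);
\]
and for $2\leq j\leq m-2$ they are at most $2m-2(m-2)=4$. Since $m\geq4$, the value $m+1$ occurs only for $(j,r)=(1,2)$. The corresponding summand is $\cS(1,2)^d$, represented by the tensors $y^a\phi_{aij}dx^idx^j$. Hence every element of the kernel of $\cC-(m+1)$ in $\cF^0/\cF^{m-1}$ vanishes at $y=0$, has a $1$-jet of this form, and is determined by $\phi$. Conversely, for each $\phi$ the class of
\[
\Lambda\phi:=\prod_{j=2}^{m-2}\prod_{r=0}^{2}\frac{\cC-\chi(j,r)}{m+1-\chi(j,r)}\;\big(y^a\phi_{aij}dx^idx^j\big)
\]
has this $1$-jet and lies in the kernel. This is because $\cC-(m+1)$ sends $y^a\phi_{aij}dx^idx^j$ into $\cF^2$, and the product sends $\cF^2$ into $\cF^{m-1}$. So $\Lambda$ is the inverse of an equivariant bijection from the kernel to $\cS(1,2)^d$. It is therefore equivariant, and (a) is clear from the formula.

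Now consider vector fields modulo $\cF^m$. The eigenvalues are $\chi(-1,0)=m+1$, $\chi(-1,1)=2m$, and the numbers $\chi(\sigma,r)\leq m-1$ with $0\leq\sigma\leq m-2$ and $r\leq1$. By the same argument, $f^a\pa_a$ has an extension $V$, unique modulo $\cF^m$, with $(\cC-(m+1))V\in\cF^m$. It depends equivariantly on $f$.

The conformal Killing operator $V\mapsto(\Lie_V\delta)_0$ is equivariant and sends $\cF^m$ into $\cF^{m-1}$. So $\gamma_f$ lies in the kernel considered above, and $\gamma_f\equiv\Lambda\phi$ for some $\phi$ depending equivariantly on $f$. In particular $\gamma_f$ vanishes at $y=0$, and its mixed components give $\pa_aV_i=-\pa_if_a$ there. Therefore
\[
\phi_{aij}=(\pa_i\pa_aV_j+\pa_j\pa_aV_i)_0\big|_{y=0}=-2(\pa_i\pa_jf_a)_0 .\qedhere
\]
\end{proof}

The following is a special case of the classification of invariant operators on the conformal sphere. We include a direct proof.

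\begin{lem}\label{none}
For even $m\geq4$, every $\fg$-equivariant differential operator $A:\cS(-1,0)\to\cS(m-1,2)$ is zero.
\end{lem}

\begin{proof}
By invariance under translations and dilations, $A$ has constant coefficients and is homogeneous of order $m$. Its symbol at $\xi$ is a trace-free symmetric tensor fixed by the stabiliser of $\xi$ in $SO(m)$, so it is a multiple of $(\xi_i\xi_j)_0$. Thus $Af=c\,(\pa_i\pa_j\Delta^{\ell-1}f)_0$ for a constant $c$.

Equivariance is an identity between differential operators, so we may apply it to polynomials. The polynomial $f=|x|^{m-2}x_1$ has degree $m-1$, so $Af=0$. Taking for $b$ the second coordinate vector,
\[
K_b\cdot f=2x_2\,(x\cdot\pa-1)f-|x|^2\pa_2f=(m-2)\,|x|^{m-2}x_1x_2 .
\]
As $x_1x_2$ is harmonic, $\Delta^{\ell-1}(K_b\cdot f)$ is a positive multiple of $x_1x_2$, whose trace-free Hessian is non-zero. But $A(K_b\cdot f)=K_b\cdot Af=0$. So $c=0$.
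\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The statements about $\cP_m$ are Propositions \ref{invariance} and \ref{dirichlet}, and they imply the conformal invariance of $\tE$. The leading term of the gradient is given by Proposition \ref{leading}, and the transverse order by Proposition \ref{mu-tE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $E$ be conformally invariant with transverse order at most $m-2$. We show that $\lambda(E)=0$. By Lemma \ref{structure}, $e_1=0$. The form $e_2$ descends to $\cF^0/\cF^{m-1}$, so by Lemma \ref{split}(a) and integration by parts
\[
e_2(\Lambda\phi_1,\Lambda\phi_2)=\int_{\R^m}\phi_1\cdot A\phi_2
\]
for a differential operator $A$. By Lemmas \ref{e2} and \ref{split}, $A$ is equivariant from $\cS(1,2)^d$ to $\cS(m-1,2)^d$. Lemma \ref{none} applies to each of the $d^2$ components of $A\cD$, so $A\cD=0$. Then Lemma \ref{split}(b) gives $e_2(\gamma_f,\gamma_f)=0$ for all $f$.

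Let $\psi_\epsilon$ be the flow of the vector field $V$ of Lemma \ref{split}(b), and put
\begin{equation}\label{gauge}
g_\epsilon=e^{-2\epsilon(\operatorname{div}V)/n}\,\psi_\epsilon^*\delta=\delta+\epsilon\gamma_f+O(\epsilon^2).
\end{equation}
Since $e_1=0$, conformal and diffeomorphism invariance give
\[
E(\psi_\epsilon\Sigma_0,\delta)=E(\Sigma_0,g_\epsilon)=\epsilon^2e_2(\gamma_f,\gamma_f)+O(\epsilon^3)=O(\epsilon^3).
\]
But $\psi_\epsilon\Sigma_0$ is the graph of $\epsilon f+O(\epsilon^2)$. By \eqref{graph}, $\lambda(E)\int f\cdot\Delta^{\ell+1}f=0$ for all $f$, and so $\lambda(E)=0$.

(ii) Both $\lambda$ and $\mu$ are linear on the space of conformally invariant energies of transverse order at most $m-1$. By Proposition \ref{mu-tE}, the energy $E'=E-\frac{\mu(E)}{2\kappa}\tE$ has $\mu(E')=0$. So its transverse order is at most $m-2$, and $\lambda(E')=0$ by (i). With Proposition \ref{leading} this reads $\lambda(E)+2\mu(E)/\kappa=0$, which is \eqref{top}.
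\end{proof}

\begin{proof}[Proof of Theorem \ref{umbilic}]
For a natural conormal field $\cW$ of degree $m+1$, let $w(\gamma)$ be the derivative of $\cW(\Sigma_0,\delta+\epsilon\gamma)$ at $\epsilon=0$. This is a linear differential operator in $\gamma$. If $\cW$ is conformally invariant of weight $-m$ then, because $\cW(\Sigma_0,\delta)=0$, the operator $w$ is equivariant with values in $\cS(m+1,0)^d$.

(i) Suppose that $w$ vanishes on $\cF^{m-1}$. Then $w\Lambda$ is an equivariant differential operator from $\cS(1,2)^d$ to $\cS(m+1,0)^d$. Its formal adjoint is equivariant from $\cS(-1,0)^d$ to $\cS(m-1,2)^d$, and so is zero by Lemma \ref{none}. Hence $w(\gamma_f)=w\Lambda\cD f=0$ for all $f$. However \eqref{gauge} and \eqref{graph} give $w(\gamma_f)=\frac\lambda m\Delta^{\ell+1}f$, a contradiction. So $w(\gamma)\neq0$ for some $\gamma\in\cF^{m-1}$, and the metric $\delta+\epsilon\gamma$ has the required properties for small $\epsilon\neq0$.

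(ii) The Einstein case is Proposition \ref{einstein}. For the other case let $\cW$ be the gradient of $\tE$. It is local and conformally invariant, and an umbilic submanifold of a conformally flat manifold is locally equivalent to a plane. So we may assume that $\Sigma=\Sigma_0$ and $g=\delta+\gamma$ with $\gamma\in\cF^m$. Each monomial of $\cW$ in the derivatives of $\gamma$ carries $m+1$ derivatives in all, and a factor vanishes on $\Sigma_0$ unless it carries at least $m$ of them. Thus $\cW(\Sigma_0,g)=w(\gamma)$.

Let $V$ be any compactly supported extension of $f^a\pa_a$, with flow $\psi_s$. Then
\[
\int_{\R^m}w(\gamma)\cdot f=\frac{\pa^2}{\pa s\,\pa\epsilon}\Big|_{s=\epsilon=0}\tE\big(\Sigma_0,\psi_s^*(\delta+\epsilon\gamma)\big)=2e_2(\Lie_V\delta,\gamma)+e_1(\Lie_V\gamma).
\]
Since $\tE$ has transverse order $m-1$, we have $e_1=0$, and $e_2$ descends to $\cF^0/\cF^m$. So the right side vanishes for every $f$, and $w(\gamma)=0$.
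\end{proof}

\begin{rem}
The extension of \eqref{AG-energy} to curved backgrounds is not unique, since one can add invariants such as $\int_\Sigma|W|^2|\IIo|^{m-4}dv$. Theorem \ref{sharp} shows that every extension has transverse order at least $m-1$, and that every extension attaining this bound differs from $\tE$ by an energy of transverse order at most $m-2$.
\end{rem}

\end{document}
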